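\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{notat}{Notation}[section]
\newtheorem{quest}{Question}[section]

\newcommand{\Poset}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\rest}{{\restriction}}
\newcommand{\cofN}{\operatorname{cof}(\mathcal N)}

\title[Weakly selective ultrafilters from the Sacks Property]
{Weakly selective ultrafilters from the Sacks Property, and a model with no nowhere dense ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raghavan and Stepr\=ans proved that there may be a $(2,\aleph_0)$-selective ultrafilter but no nowhere dense ultrafilter. A short proof of their theorem is given. It shows that no forcing is needed to add the $(2,\aleph_0)$-selective ultrafilter, because one exists whenever $\cofN=\aleph_1$. The rest is a model with the Sacks Property and no nowhere dense ultrafilters, and this is obtained from a single fusion lemma.
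\end{abstract}

\maketitle

\section{Introduction}

Ultrafilters with strong combinatorial properties are easy to construct from the Continuum Hypothesis, and much work has gone into finding models without them. Kunen \cite{Kunen} found a model without selective ultrafilters, and Shelah found one without P-points (see \cite[Chapter VI]{PIF}). Much later Chodounsk\'y and Guzm\'an \cite{CG} showed that Silver forcing is enough to remove the P-points, and a short proof of this is now available \cite{CGV}.

It is natural to ask how far these properties can be weakened while still allowing such a model. One weakening was studied by Baumgartner \cite{Baum}. Here, and throughout, ultrafilters are non-principal.

\begin{defin}
An ultrafilter $\U$ on $\omega$ is \emph{nowhere dense} if every function from $\omega$ to the rationals maps some member of $\U$ onto a nowhere dense set.
\end{defin}

Every P-point is nowhere dense. Shelah \cite{ShNWD} proved that nowhere dense ultrafilters need not exist, and Cancino-Manr\'iquez and Zapletal \cite{CZ} have since done this with a large continuum. A different weakening, $(m,n)$-selectivity, arose in the work of Barto\v{s}ov\'a and Zucker \cite{BZ} on topological dynamics. The two were compared by Raghavan and Stepr\=ans \cite[Corollary~3.4]{RS}, who produced a model with a $(2,\aleph_0)$-selective ultrafilter and no nowhere dense ultrafilter. They first modified Shelah's partial order so that it has the Sacks Property. They then alternated it with tree forcings that build the desired ultrafilter. The analysis of these tree forcings uses a P-point of the ground model, non-meagre P-filters, a game, and the preservation of the Weak Sacks Property.

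The purpose of this note is to prove the same theorem without the second family of partial orders. In \S\ref{model} a model with the Sacks Property and no nowhere dense ultrafilters is constructed. The partial order is essentially that of \cite{RS}, but the verification of its properties is considerably shorter. In \S\ref{select} it is shown, using only the finite Ramsey Theorem, that $\cofN=\aleph_1$ yields a $(2,\aleph_0)$-selective ultrafilter. The model of \S\ref{model} therefore already contains one, and the theorem of Raghavan and Stepr\=ans follows as Corollary~\ref{main}. The only results on forcing that are quoted are the general facts about countable support iterations listed in Theorem~\ref{iter}.

\section{A model with no nowhere dense ultrafilters}\label{model}

\subsection{The partial order}

Let $\Q$ be the subspace of $2^\omega$ consisting of the sequences that are eventually zero. It is homeomorphic to the rationals and will be used in their place. Fix an ultrafilter $\U$ on $\omega$, and call a subset of $\omega$ \emph{small} if it is not in $\U$.

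\begin{notat}
For $s\in 2^{<\omega}$ and $z\in\Q$, let $s*z$ be the result of overwriting the first $|s|$ digits of $z$ with $s$. If $t$ is a function into $\Q$, then $s*t$ is the function $n\mapsto s*t(n)$.
\end{notat}

\begin{defin}\label{poset}
For $c\in\Q^\omega$ and $d\in\omega^\omega$ let
\[
[c,d]=\Bigl\{\langle y_{d(n)}*c(n)\rangle_{n\in\omega} : y\in\prod_{k\in\omega}2^k\Bigr\}\subseteq\Q^\omega .
\]
The partial order $\Poset(\U)$ consists of the sets $[c,d]$ for which every fibre of $d$ is small. It is ordered by inclusion.
\end{defin}

So a condition leaves the first $k$ digits undecided on the $k$-th fibre of $d$, but requires them to be the same throughout that fibre. If $p=[c,d]$ then $\{x(n):x\in p\}$ has exactly $2^{d(n)}$ elements. Hence $p$ determines $d$, which will be written $d_p$. A set is \emph{$p$-saturated} if it is a union of fibres of $d_p$. For a small set $A$ and $t\in\Q^A$ let
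\[
p^t=\{t\cup x\rest(\omega\setminus A):x\in p\}.
\]
This is again a condition, obtained by changing $c$ to $t$ and $d$ to $0$ on $A$. It need not be a subset of $p$.

\begin{lemma}\label{basic}
Let $p\in\Poset(\U)$ and $x\in p$.
\begin{enumerate}
\item\label{b1} If $q\subseteq p$ is a condition, then $d_q\le d_p$ and every $q$-saturated set is $p$-saturated.
\item\label{b2} If $A$ is small and $p$-saturated, then $p^{x\rest A}\subseteq p$.
\item\label{b3} Let $B_j$, for $j\in\omega$, be disjoint $p$-saturated sets, and let $s_j\in2^{<\omega}$ satisfy $|s_j|\le d_p(n)$ for all $n\in B_j$. Replacing each $x\rest B_j$ with $s_j*(x\rest B_j)$ yields a member of $p$.
\item\label{b4} $p$ is closed in $\Q^\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (\ref{b1}), counting the possible values at $n$ gives $d_q(n)\le d_p(n)$. If $d_p(n)=d_p(m)$, then $z(n)$ and $z(m)$ determine each other for $z\in p$. So they take equally many values as $z$ ranges over $q$, and $d_q(n)=d_q(m)$. Statements (\ref{b2}) and (\ref{b3}) hold because the strings $y_k$ of Definition~\ref{poset} can be chosen independently. Finally, $p$ is a continuous image of the compact space $\prod_k2^k$.
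\end{proof}

\subsection{Properness and the Sacks Property}

Both properties come from the next lemma. Its proof builds a decreasing sequence of conditions that shrinks to a single point, and then frees the first digits of that point on every other member of a partition of $\omega$.

\begin{lemma}\label{fusion}
Let $p\in\Poset(\U)$ and let $D_0\supseteq D_1\supseteq\cdots$ be dense open. Then there are a condition $q\subseteq p$ and sets $W_k\subseteq D_k$ such that $|W_k|\le 2^{(k+1)^2}$ and $W_k$ is predense below $q$ for all $k$. If $\mathfrak M\prec H(\theta)$, for a large regular $\theta$, contains $\U$, $p$ and each $D_k$, then the $W_k$ can be chosen to be subsets of $\mathfrak M$.
\end{lemma}

\begin{proof}
Conditions $p=p_0\supseteq p_1\supseteq\cdots$ will be chosen recursively. Write
\[
A_k=\{n:d_{p_k}(n)<k\}\qquad\text{and}\qquad L_k=A_{k+1}\setminus A_k .
\]
Each $A_k$ is small and $p_k$-saturated, and $A_0=\varnothing$. By Lemma~\ref{basic}(\ref{b1}) the $A_k$ will increase to $\omega$, so the $L_k$ will partition $\omega$.

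Given $p_0,\dots,p_k$, pick $x_k\in p_k$, put $u=x_k\rest A_k$, and let
\[
T_k=\Bigl\{\bigcup_{j<k}s_j*(x_k\rest L_j) : s_j\in2^{\le j}\text{ for all }j<k\Bigr\}\subseteq\Q^{A_k}.
\]
Then $|T_k|\le2^{k^2}$. Start with $r=p_k^{u}$, which is a subset of $p_k$ by Lemma~\ref{basic}(\ref{b2}). For each $t\in T_k$ in turn, choose $r'\subseteq r^t$ in $D_k$ and replace $r$ with $(r')^{u}$. Each replacement shrinks $r$ and makes $r^t$ equal to $r'$. Since $D_k$ is open, the final condition $p_{k+1}$ satisfies
\[
p_{k+1}\subseteq p_k^{u}\qquad\text{and}\qquad p_{k+1}^t\in D_k\ \text{ for all }t\in T_k.
\]
If $\mathfrak M$ is given, make the finitely many choices of each step in $\mathfrak M$. Then every $p_{k+1}^t$ with $t\in T_k$ is in $\mathfrak M$.

Since $x_{k+1}$ agrees with $x_k$ on $A_k$, the $x_k$ converge to a point $x$ with $x\rest A_k=x_k\rest A_k$. By Lemma~\ref{basic}(\ref{b4}), $x$ lies in every $p_k$. If $j\ge k$ then, by Lemma~\ref{basic}(\ref{b1}), $L_j$ is $p_k$-saturated and $d_{p_k}\ge d_{p_j}\ge j$ on $L_j$. So Lemma~\ref{basic}(\ref{b3}) gives
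\begin{equation}\label{tail}
x\rest A_k\ \cup\ \bigcup_{j\ge k}s_j*(x\rest L_j)\ \in\ p_k
\qquad\text{whenever $s_j\in2^{\le j}$ for all $j\ge k$.}
\end{equation}

Let $J$ be either the even or the odd numbers, chosen so that $\bigcup_{j\in J}L_j$ is small. Let $d$ take the value $0$ on $L_j$ for $j\in J$, and the value $j$ on $L_j$ for $j\notin J$. Then $q=[x,d]$ is a condition, and $q\subseteq p$ by (\ref{tail}) with $k=0$.

Let $k\in J$ and $z\in q$. Then $z\rest A_k\in T_k$. Moreover $z\rest L_k=x\rest L_k$, so (\ref{tail}) for $k+1$ shows that $z$ agrees with a member of $p_{k+1}$ outside $A_k$. Therefore
\begin{equation}\label{cover}
z\in p_{k+1}^{z\rest A_k}.
\end{equation}
Put $W_k=\{p_{k+1}^t:t\in T_k\}$. To see that $W_k$ is predense below $q$, let $r\subseteq q$ be a condition, pick $z\in r$, and let $B=\{n:d_r(n)<k\}$. Then $B$ is small and $r$-saturated, and $B\supseteq A_k$ because $d_r\le d$. So $r^{z\rest B}$ is an extension of $r$ all of whose members agree with $z$ on $A_k$. By (\ref{cover}) it also extends $p_{k+1}^{z\rest A_k}\in W_k$. For $k\notin J$ put $W_k=W_{k+1}$.
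\end{proof}

\begin{defin}
A partial order has the \emph{Sacks Property} if the following holds in each of its generic extensions $V[G]$. Whenever $g:\omega\to\omega\setminus\{0\}$ is in $V$ and tends to infinity, and $f\in\omega^\omega\cap V[G]$, there is $S\in V$ such that $f(n)\in S(n)$ and $|S(n)|\le g(n)$ for all $n$.
\end{defin}

\begin{corol}\label{sacks}
$\Poset(\U)$ is proper and has the Sacks Property.
\end{corol}

\begin{proof}
Let $\mathfrak M\prec H(\theta)$ be countable and contain $\U$ and $p$. Enumerate the dense open sets in $\mathfrak M$ and let $D_k$ be the intersection of the first $k+1$ of them. The condition $q\subseteq p$ of Lemma~\ref{fusion} is then $\mathfrak M$-generic.

Now let $p$, $g$ and a name $\dot f$ be given. Choose $\ell_0<\ell_1<\cdots$ so that $g(n)\ge2^{(k+1)^2}$ for $n\ge\ell_k$, and extend $p$ to decide $\dot f\rest\ell_0$. Apply Lemma~\ref{fusion} to the sets $D_k$ of conditions deciding $\dot f\rest\ell_{k+1}$. If $\ell_k\le n<\ell_{k+1}$, then $q$ forces $\dot f(n)$ to be one of the at most $g(n)$ values given to it by members of $W_k$.
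\end{proof}

The general facts about iterations that will be needed are due to Shelah. For (\ref{i1}) and (\ref{i2}) see \cite[Chapter III]{PIF} or \cite[\S2]{Abr}. For (\ref{i3}) see \cite[Chapter VI, \S2]{PIF} or \cite[\S6.3]{BJ}.

\begin{theor}\label{iter}
Assume $\mathrm{CH}$. Let $\langle\Poset_\alpha:\alpha\le\omega_2\rangle$ be a countable support iteration whose iterands are forced to be proper and of size at most $2^{\aleph_0}$. Let $G$ be $\Poset_{\omega_2}$-generic and write $G_\alpha=G\cap\Poset_\alpha$.
\begin{enumerate}
\item\label{i1} $\Poset_{\omega_2}$ is proper and has the $\aleph_2$-chain condition. For $\alpha<\omega_2$, the partial order $\Poset_\alpha$ has a dense subset of size at most $\aleph_1$ and forces $\mathrm{CH}$.
\item\label{i2} If $\alpha$ has cofinality $\omega_1$, then every real of $V[G_\alpha]$ is in $V[G_\beta]$ for some $\beta<\alpha$.
\item\label{i3} If all the iterands are forced to have the Sacks Property, then $\Poset_{\omega_2}$ has it.
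\end{enumerate}
\end{theor}

\subsection{Destroying nowhere dense ultrafilters}

A \emph{pattern} is a function from a finite interval $[k,\ell)$ to $2$, and $Z\subseteq\Q$ \emph{omits} the pattern $t$ if no member of $Z$ extends $t$. A set that omits $t$ also omits every pattern extending $t$.

A set that omits patterns starting arbitrarily late is nowhere dense. Conversely, a nowhere dense set $Z$ omits a pattern starting at any given $k$. To find one, run through the strings $s\in2^k$, each time lengthening $t$ so that no member of $Z$ extends $s\cup t$.

The following lemma is well known, and the proof is the usual one.

\begin{lemma}\label{covering}
If $V[G]$ is an extension by a partial order with the Sacks Property, then every nowhere dense $Z\subseteq\Q$ in $V[G]$ is contained in a nowhere dense set from $V$.
\end{lemma}

\begin{proof}
The function sending $k$ to the least $\ell>k$ such that $Z$ omits a pattern on $[k,\ell)$ is bounded by a function in $V$. So $V$ contains a partition of $\omega$ into intervals on each of which $Z$ omits a pattern. List these intervals in increasing order as $I_{0,0},I_{1,0},I_{1,1},I_{2,0},\dots$. In $V[G]$ choose a pattern $f(k)$ on $\bigcup_{j\le k}I_{k,j}$ such that $Z$ omits $f(k)\rest I_{k,j}$ for every $j\le k$.

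By the Sacks Property there is, in $V$, an array of patterns $u_{k,j}$, for $j\le k$, such that $u_{k,j}$ has the same domain as $f(k)$ and $f(k)\in\{u_{k,0},\dots,u_{k,k}\}$. Then $Z$ omits $v_k=\bigcup_{j\le k}u_{k,j}\rest I_{k,j}$ for every $k$. The set of members of $\Q$ extending no $v_k$ is as required.
\end{proof}

By Lemma~\ref{basic}(\ref{b2}), for each $n$ the conditions $p$ with $d_p(n)=0$ are dense. All members of such a condition have the same value at $n$, which justifies the next definition.

\begin{defin}
If $G\subseteq\Poset(\U)$ is generic, define $F_G:\omega\to\Q$ by $F_G(n)=x(n)$, where $x\in p\in G$ and $d_p(n)=0$.
\end{defin}

Note that $F_G(n)\in\{x(n):x\in q\}$ for every $q\in G$, since $p$ can be chosen below $q$.

\begin{lemma}\label{kill}
If $G\subseteq\Poset(\U)$ is generic over $V$ and $Z\in V$ is a nowhere dense subset of $\Q$, then there is $B\in\U$ such that $F_G[B]\cap Z=\varnothing$.
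\end{lemma}

\begin{proof}
Choose $m_0<m_1<\cdots$ and patterns $t_k:[k,m_k)\to2$ omitted by $Z$. Given a condition $p$, pick $x\in p$ and let $B_k=\{n:m_k\le d_p(n)<m_{k+1}\}$. These sets are small and $p$-saturated, and their union $B$ is in $\U$. Let $q$ consist of all the sequences obtained from $x$ by replacing each $x\rest B_k$ with $(y_k\cup t_k)*(x\rest B_k)$, for some $y\in\prod_k2^k$. Then $q$ is a condition, with $d_q=k$ on $B_k$ and $d_q=0$ outside $B$. By Lemma~\ref{basic}(\ref{b3}), $q\subseteq p$. Moreover, $q$ forces that $t_k\subseteq F_{\dot G}(n)$ for all $n\in B_k$, and so that $F_{\dot G}[B]\cap Z=\varnothing$.
\end{proof}

\begin{theor}\label{nonwd}
If $V=L$, then there is a proper partial order with the Sacks Property that forces that there are no nowhere dense ultrafilters.
\end{theor}

\begin{proof}
Only $\mathrm{CH}$ and $\lozenge$ on the ordinals below $\omega_2$ of cofinality $\omega_1$ are used. The latter provides sets $E_\alpha$ such that, for every $X\subseteq(\omega_2\times\omega_1)^2$, there are stationarily many $\alpha$ of cofinality $\omega_1$ with $X\cap(\alpha\times\omega_1)^2=E_\alpha$.

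Define a countable support iteration as follows. Once $\Poset_\beta$ is defined, use Theorem~\ref{iter} to fix a dense subset $\{p_i:i\in\{\beta\}\times\omega_1\}$ of $\Poset_\beta$, and $\Poset_\beta$-names $\{\dot a_i:i\in\{\beta\}\times\omega_1\}$ that are forced to list all the subsets of $\omega$ in $V[G_\beta]$. At a stage $\alpha$ of cofinality $\omega_1$ let
\[
\U_\alpha=\{a_i:\text{there is $j$ with $(i,j)\in E_\alpha$ and $p_j\in G_\alpha$}\},
\]
and force with $\Poset(\U_\alpha)$ if $\U_\alpha$ is an ultrafilter in $V[G_\alpha]$. In all other cases force trivially. By Corollary~\ref{sacks} and Theorem~\ref{iter}, $\Poset_{\omega_2}$ is proper and has the Sacks Property.

Let $\U$ be an ultrafilter in $V[G]$, with name $\dot\U$, and let $X=\{(i,j):p_j\Vdash\dot a_i\in\dot\U\}$. For each $i$ fix a maximal antichain of conditions $p_j$ deciding whether $\dot a_i\in\dot\U$. These antichains have size at most $\aleph_1$. So for a closed unbounded set of $\alpha$, the antichains for $i\in\alpha\times\omega_1$ use only indices $j\in\alpha\times\omega_1$. Choose such an $\alpha$ of cofinality $\omega_1$ at which $E_\alpha$ guesses $X$. Then, by Theorem~\ref{iter}(\ref{i2}),
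\[
\U_\alpha=\U\cap\{a_i:i\in\alpha\times\omega_1\}=\U\cap V[G_\alpha].
\]
Hence $\Poset(\U_\alpha)$ is used at stage $\alpha$. Let $F:\omega\to\Q$ be the function it adds.

If $Z\in V[G]$ is nowhere dense, Lemma~\ref{covering} gives a nowhere dense $Z'\supseteq Z$ in $V$. Lemma~\ref{kill}, applied in $V[G_\alpha]$, gives $B\in\U_\alpha\subseteq\U$ with $F[B]\cap Z'=\varnothing$. Thus $F^{-1}[Z]\notin\U$, and so $\U$ is not nowhere dense.
\end{proof}

\subsection{Comparison with the earlier arguments}

The partial order $\Poset(\U)$ is the variant of Shelah's forcing \cite{ShNWD} introduced in \cite[Definition~2.1]{RS}, except that the $n$-th generic string is no longer required to have length $n$. Shelah already compares conditions by means of the assignments that satisfy them. Lemma~\ref{basic}(\ref{b1}) shows that, for this variant, no further clause is needed. The arguments for Lemmas~\ref{covering} and~\ref{kill} and the plan of the iteration follow these two papers. The choice between even and odd stages is taken from \cite[Lemma~2.5]{RS}, and its counterpart in \cite{ShNWD} is a game in which each player can imitate the other.

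What is different is the fusion. In \cite[Lemmas~2.3--2.5]{RS} the coordinates lost at a step are freed again at that step, and two auxiliary sequences of conditions are maintained, one for each parity. In Lemma~\ref{fusion} nothing is freed until the end. The set $T_k$ anticipates both parities, so one decreasing sequence suffices.

\section{Weak forms of selectivity}\label{select}

\subsection{Thick sets and $(m,n)$-selectivity}

The first definition comes from \cite{BZ} and the second from \cite{RS}.

\begin{defin}
For $A\subseteq[\omega]^m$ and $n\ge m$ let $\lambda^{n-m}(A)=\{s\in[\omega]^n:[s]^m\subseteq A\}$. The set $A$ is \emph{thick} if $\lambda^{n-m}(A)\neq\varnothing$ for all $n\ge m$, and a filter is \emph{thick} if all its members are. For a thick filter $\U$ on $[\omega]^m$, let $\lambda^{n-m}(\U)$ be the filter generated by the sets $\lambda^{n-m}(A)$ with $A\in\U$. A thick ultrafilter $\U$ on $[\omega]^m$ is \emph{$(m,n)$-selective} if $\lambda^{n-m}(\U)$ is an ultrafilter.
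\end{defin}

The filter $\lambda^{n-m}(\U)$ is proper because $\lambda^{n-m}$ commutes with intersections.

\begin{defin}
An ultrafilter on $[\omega]^2$ is \emph{$(2,\aleph_0)$-selective} if it is $(2,m)$-selective for every $m\ge2$.
\end{defin}

Barto\v{s}ov\'a and Zucker obtained $(2,3)$-selective ultrafilters from $\mathrm{CH}$. As noted in \cite{RS}, their proof of \cite[Theorem~7.2]{BZ} gives one above any prescribed ultrafilter in the Rudin--Keisler order. It will be shown that much less than $\mathrm{CH}$ is needed.

Call $S$ a \emph{slalom} if it is a function on $\omega$ with $|S(n)|\le n+1$ for all $n$, and say that $S$ \emph{captures} $f$ if $f(n)\in S(n)$ for all $n$. The hypothesis to be used is:
\begin{equation}\tag{$\dagger$}\label{dagger}
\text{there are $\aleph_1$ slaloms such that every $f\in\omega^\omega$ is captured by one of them.}
\end{equation}
By a theorem of Bartoszy\'nski \cite[Theorem~2.3.9]{BJ}, (\ref{dagger}) is equivalent to $\cofN=\aleph_1$, where $\mathcal N$ is the null ideal. The proof of Corollary~\ref{main} uses (\ref{dagger}) directly and does not depend on this equivalence.

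As in \cite[\S3.3]{RS}, the ultrafilter will be assembled from homogeneous subsets of finite blocks, with a filter on the set of blocks. The new point is that a large enough block has a large subset that is homogeneous for $n+1$ colourings at once. One step of a recursion can therefore deal with all the colourings captured by a slalom. For an earlier use of $\cofN=\aleph_1$ in place of $\mathrm{CH}$, in a construction of Boolean algebras, see \cite{CP}.

\subsection{Large homogeneous sets}

A \emph{colouring} of a finite set $I$ is a function $P:\mathcal P(I)\to2$. A set $H\subseteq I$ is \emph{homogeneous} for $P$ if $P(a)$ depends only on $|a|$ for $a\subseteq H$. By the finite Ramsey Theorem there are integers $0<r(n,0)<r(n,1)<\cdots$, for each $n$, with the following property: any $n+1$ colourings of a set of size at least $r(n,i+1)$ have a common homogeneous set of size $r(n,i)$. Partition $\omega$ into intervals $I_n$ with $|I_n|=r(n,n)$.

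\begin{defin}
A set $H\subseteq\omega$ is \emph{large} if, for every $i$, the inequality $|H\cap I_n|\ge r(n,i)$ holds for all but finitely many $n$.
\end{defin}

The set $\omega$ is large. If $H$ is large then $|H\cap I_n|\to\infty$, since $r(n,i)>i$.

\begin{lemma}\label{step}
Let $H_0\supseteq^*H_1\supseteq^*\cdots$ be large, and let $S$ be a slalom such that each $S(n)$ consists of colourings of $I_n$. Then there is a large $H$ such that $H\subseteq^*H_i$ for all $i$ and, for all $n$, the set $H\cap I_n$ is homogeneous for every member of $S(n)$.
\end{lemma}

\begin{proof}
Choose $n_0<n_1<\cdots$ so that, for all $n\ge n_i$,
\[
H_i\cap I_n\subseteq H_0\cap\dots\cap H_i\qquad\text{and}\qquad|H_i\cap I_n|\ge r(n,i+1).
\]
For $n_i\le n<n_{i+1}$, let $H\cap I_n$ be a subset of $H_i\cap I_n$ of size $r(n,i)$ that is homogeneous for every member of $S(n)$. For $n<n_0$, let $H\cap I_n$ be empty. Then $H\cap I_n\subseteq H_i$ and $|H\cap I_n|\ge r(n,i)$ whenever $n\ge n_i$.
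\end{proof}

\subsection{Constructing a $(2,\aleph_0)$-selective ultrafilter}

\begin{theor}\label{exists}
Assume {\rm(\ref{dagger})}. Then for every ultrafilter $\V$ on $\omega$ there is a $(2,\aleph_0)$-selective ultrafilter $\U$ with $\V\le_{\mathrm{RK}}\U$.
\end{theor}

\begin{proof}
Code the colourings of each $I_n$ by integers. Then (\ref{dagger}) gives slaloms $S_\alpha$, for $\alpha<\omega_1$, such that $S_\alpha(n)$ consists of colourings of $I_n$, and every sequence $\langle P_n\rangle_{n\in\omega}$ in which $P_n$ is a colouring of $I_n$ is captured by some $S_\alpha$.

Recursively choose a $\subseteq^*$-decreasing sequence of large sets $H_\alpha$, for $\alpha<\omega_1$, such that $H_\alpha\cap I_n$ is always homogeneous for every member of $S_\alpha(n)$. At stage $\alpha>0$ this is done by applying Lemma~\ref{step} to $S_\alpha$ and a cofinal, possibly constant, sequence of the earlier sets. At stage $0$ the constant sequence $\omega$ is used.

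For $m\ge2$, $\alpha<\omega_1$ and $X\in\V$ let
\[
K_m(\alpha,X)=\bigcup_{n\in X}[H_\alpha\cap I_n]^m .
\]
Since the $I_n$ are disjoint, $\lambda^{m-2}(K_2(\alpha,X))=K_m(\alpha,X)$. This set is non-empty because $H_\alpha$ is large and $X$ is infinite, so $K_2(\alpha,X)$ is thick. If $\alpha\le\beta$ and $X,Y\in\V$, then for all large enough $k$
\[
K_2(\beta,(X\cap Y)\setminus k)\subseteq K_2(\alpha,X)\cap K_2(\beta,Y).
\]
Hence the sets $K_2(\alpha,X)$ form a base for a thick filter $\U$.

Let $m\ge2$ and $P:[\omega]^m\to2$. Give all finite sets of other sizes the colour $0$, and choose $\alpha$ so that $S_\alpha$ captures $\langle P\rest\mathcal P(I_n)\rangle_{n\in\omega}$. Then $P$ is constant on each $[H_\alpha\cap I_n]^m$. The constant is the same for all $n$ in some $X\in\V$, and so $P$ is constant on $K_m(\alpha,X)\in\lambda^{m-2}(\U)$. Therefore $\lambda^{m-2}(\U)$ is an ultrafilter. The case $m=2$ shows that $\U$ itself is an ultrafilter, so $\U$ is $(2,\aleph_0)$-selective. Finally, the map sending a pair $s$ to the $n$ with $\min(s)\in I_n$ carries $\U$ to $\V$.
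\end{proof}

\begin{corol}[Raghavan and Stepr\=ans \cite{RS}]\label{main}
If $\mathrm{ZFC}$ is consistent, then so is $\mathrm{ZFC}$ together with the existence of a $(2,\aleph_0)$-selective ultrafilter and the non-existence of nowhere dense ultrafilters.
\end{corol}

\begin{proof}
Force over $L$ with the partial order of Theorem~\ref{nonwd}. There are no nowhere dense ultrafilters in the extension. By the Sacks Property, the slaloms of $L$ capture all of its members of $\omega^\omega$. There are $\aleph_1$ of these slaloms, so (\ref{dagger}) holds and Theorem~\ref{exists} applies.
\end{proof}

\subsection{Concluding remarks}

The proof of Corollary~\ref{main} finds a $(2,\aleph_0)$-selective ultrafilter in every extension of a model of $\mathrm{CH}$ by a proper partial order with the Sacks Property. So there is one in the Silver model, which has no P-points \cite{CG}. There is also one in the model of \cite[\S2]{RS}, before any further partial orders are interleaved. The argument does not apply as it stands to Shelah's original model, because his iterands lack the Sacks Property \cite[\S2.4]{RS}.

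The following question, from \cite{BZ} for $(2,3)$-selectivity and from \cite{RS} for $(2,\aleph_0)$-selectivity, is not answered here.

\begin{quest}
Does $\mathrm{ZFC}$ prove that there is a $(2,3)$-selective ultrafilter, or even a $(2,\aleph_0)$-selective one?
\end{quest}

By Theorem~\ref{exists}, a model giving a negative answer to either part must satisfy $\cofN>\aleph_1$.

\end{document}
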